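\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\Ef}{E_{\mathrm{fin}}}
\newcommand{\Ev}{E_{\mathrm{vc}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Swan's Theorem for Infinite Groups and the Index of Manifolds with Periodic Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a finitely dominated manifold with periodic ends and fundamental
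group $\pi$. Miller proved that a weighted de Rham operator on $M$ has an index
in $\tilde K_0(C^*(\pi))$ which, up to sign, is the image of Wall's finiteness
obstruction. He suggested that this image is always zero. We prove that it is
zero whenever $\pi$ satisfies the Farrell--Jones conjecture. In fact every
finitely generated projective $\Z\pi$-module then becomes stably free when all
roots of unity are adjoined to $\Q$. This extends Swan's theorem from finite
groups to a large class of infinite ones.

Over the real numbers the answer is the opposite. We construct manifolds whose
finiteness obstruction is detected by the real index of the same operator. We
also show that every finite abelian group embeds in the image of
$\tilde K_0(\Z\pi)\to\tilde K_0(\Q\pi)$ for some virtually free $\pi$, which
answers a question of Lehner. Finally, without finite domination over $\Z\pi$,
the complex index can have infinite order for torsion-free $\pi$.
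\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A finitely dominated space $M$ with fundamental group $\pi$ has the homotopy
type of a finite complex exactly when Wall's obstruction
$o_M\in\tilde K_0(\Z\pi)$ vanishes \cite{wall}. This paper is about whether an
analytic index can detect $o_M$.

The natural candidate was found by Miller \cite{mil}. Call a connected, oriented,
complete Riemannian manifold $M^n$ of bounded geometry \emph{admissible} if it
has finitely many ends, each quasi-isometric to an end of an infinite cyclic
covering $\bar N$ of a closed manifold $N$ with
$\pi_1(N)=\pi_1(\bar N)\times\Z$. Let $C^*(\pi)$ be the full group
$C^*$-algebra and $\psi$ the canonical flat $C^*(\pi)$-bundle on $M$. Give the
$\psi$-valued forms a weighted $L^2$ norm whose weight grows by a factor $k$ with
each period. Let $\delta_k$ be the resulting formal adjoint of $d$, and put
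$D_k=d+\delta_k$. If $M$ is finitely dominated and $k$ is large, then
$D_k^{even}$ is Fredholm over $C^*(\pi)$. Its reduced index is $(-1)^n$ times the
image of $o_M$ under
\begin{equation}\label{eq:map}
\tilde K_0(\Z\pi)\longrightarrow\tilde K_0(C^*(\pi)).
\end{equation}
Miller had no example in which this index is nonzero, and he suggested that
\eqref{eq:map} vanishes for every group.

For finite $\pi$ the vanishing follows from Swan's theorem that finitely
generated projective $\Z\pi$-modules become free over $\Q\pi$ \cite{swan}.
L\"uck and Reich conjectured a stable version of Swan's theorem for all groups.
They proved it modulo torsion under the Farrell--Jones conjecture
\cite[Proposition 3.11]{lr}, \cite{reich}. Lehner then showed that the torsion
cannot be removed: $\tilde K_0(\Z\pi)\to\tilde K_0(\Q\pi)$ is nonzero for a
certain virtually cyclic group \cite{leh}. Our first theorem gives an extension
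of Swan's theorem that does hold integrally. Throughout, $F\subset\C$ is the
field generated by all roots of unity.

\begin{theorem}\label{th:main}
Let $\pi$ be a group for which the Farrell--Jones assembly map to $K_j(\Z\pi)$
is surjective.
\begin{enumerate}
\item If $j=0$, every finitely generated projective $\Z\pi$-module becomes
stably free over $F\pi$, and so over $\C\pi$. In particular \eqref{eq:map} is
zero.
\item If $j=1$, the image of $K_1(\Z\pi)$ in $K_1(F\pi)$ lies in the subgroup
generated by $\pi$ and the images of the groups $K_1(FH)$, $H\subset\pi$ finite.
In particular every invertible matrix over $\Z\pi$ is stably homotopic over
$C^*(\pi)$ to an element of $\pi$.
\end{enumerate}
The two conclusions about $C^*(\pi)$ also hold if one assumes instead that the
assembly map to the homotopy $K$-theory $\KH_j(\Z\pi)$ is surjective.
\end{theorem}

The hypothesis is known for hyperbolic groups, CAT(0) groups, virtually solvable
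groups, lattices in almost connected Lie groups, subgroups of $GL_r(\Q)$, mapping
class groups and $3$-manifold groups; see \cite{luck}. The hypothesis on $\KH$
holds in addition for one-relator groups, poly-free groups, and fundamental
groups of graphs of the groups just listed \cite{bl}. For all these groups, the
complex index of $D_k^{even}$ on a finitely dominated admissible manifold is
$(-1)^n\chi(M)$ times the class of the free module.

We do not prove that \eqref{eq:map} vanishes for all groups. What we prove for
all groups is that it vanishes on the image of the assembly map. A counterexample
to Miller's suggestion would therefore be a counterexample to the Farrell--Jones
conjecture.

The operator $D_k$ has real coefficients, so it also has an index over the real
group $C^*$-algebra $C^*_\R(\pi)$. This finer index does see Wall's obstruction.

\begin{theorem}\label{th:real}
Let $\pi=\Z/39\rtimes(\Z/2*\Z/2)$, where each factor $\Z/2$ acts by inversion.
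For every $n\geq6$ there is a finitely dominated admissible manifold $M^n$ with
one end and fundamental group $\pi$ such that, for all large $k$, the reduced
complex index of $D_k^{even}$ is zero and the reduced real index is not. The
latter is the image of $o_M$ in $\tilde K_0(C^*_\R(\pi))$, and has order $2$.
\end{theorem}

Under the hypotheses of Theorem \ref{th:main} no other nontrivial order is
possible (Corollary \ref{co:two}). Over number fields there is no such bound.
Lehner asked whether the image of $\tilde K_0(\Z\pi)$ in $\tilde K_0(\Q\pi)$ is
always $2$-torsion, and expected that it is not \cite[Section 1]{leh}. The next
theorem confirms this, and shows that no number field can replace $F$ in Theorem
\ref{th:main}.

\begin{theorem}\label{th:fields}
Let $L$ be a number field and $G$ a finite abelian group. There is a finitely
generated virtually free group $\pi$ such that the image of
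$\tilde K_0(\Z\pi)\to\tilde K_0(L\pi)$ contains a subgroup isomorphic to $G$.
\end{theorem}

Miller's index formula needs only that the chains of $M$ be finitely dominated
over $C^*(\pi)$. In that generality he found nonzero indexes for groups with
torsion, and considered torsion-free examples unlikely \cite[Section 4.2]{mil}.
They do exist.

\begin{theorem}\label{th:kazhdan}
Let $\pi$ be an infinite finitely presented group with property (T), for example
the torsion-free level $3$ congruence subgroup of $SL_3(\Z)$. For every $n\geq6$
there is an admissible manifold $M^n$ with fundamental group $\pi$ such that
$D_k^{even}$ is Fredholm for all large $k$, and its index has infinite order in
$\tilde K_0(C^*(\pi))$. Up to sign, the reduced index is the class of the Kazhdan
projection.
\end{theorem}

The proof of Theorem \ref{th:main} rests on the following observation. Over $\Z$,
an assembled class need not be a sum of modules induced from finite subgroups,
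because negative $K$-groups and Nil groups contribute. After passing to homotopy
$K$-theory and to the $q$-adic integers, both contributions disappear. So for each
prime $q$ the class is represented by characters that vanish on elements of order
divisible by $q$. The representatives depend on $q$. We compare them by means of
idempotents in the character ring, which act on the homology group containing the
class. This step needs a splitting field, and the examples show that the need is
genuine.

Section \ref{s1} proves Theorem \ref{th:main}. Section \ref{s2} identifies the
real index and constructs manifolds with prescribed chain complexes. Section
\ref{s3} contains the examples, which prove the other three theorems. Section
\ref{s4} discusses related work. Modules are right modules.

\section{Characters and assembly}\label{s1}

In this section $\pi$ is an arbitrary group.

\subsection{}\label{ss1.1}

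By a coefficient system we mean a covariant functor to abelian groups from the
category of orbits $\pi/H$ with $H$ finite. If $X$ is a $\pi$-CW complex with
finite isotropy groups, $H_j(X;\mathcal M)$ denotes its Bredon homology with
coefficients in the system $\mathcal M$.

For a finite group $H$, let $R(H)$ be the ring of virtual characters. By Brauer's
theorem \cite[12.3]{serre}, $R(H)=K_0(F'H)$ for every field $F'\supset F$. Let
$\rho_H$ be the regular character. For a prime $q$, let $R_q(H)\subset R(H)$
consist of the virtual characters that vanish on every element of order divisible
by $q$. Induction and conjugation make $R$ a coefficient system, with subsystems
$R_q$ and $\Z\rho$. The system $\Z\rho$ is constant, since $\rho_H$ induces to
$\rho_{H'}$. Put $\tilde R=R/\Z\rho$.

\begin{proposition}\label{pr:char}
Suppose that $y\in H_j(X;R)$ lies in the image of $H_j(X;R_q)$ for every prime
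$q$. Then the image of $y$ in $H_j(X;\tilde R)$ is zero.
\end{proposition}

\begin{proof}
It is enough to prove this after localizing at each prime $p$. Fix $p$. For a
positive integer $d$ prime to $p$, let $f_d$ be the function on elements of
finite order which is $1$ on those whose order is $d$ times a power of $p$, and
$0$ on the others.

We claim that the restriction of $f_d$ to a finite group $H$ belongs to
$R(H)_{(p)}$. By Brauer's characterization of characters \cite[11.1]{serre} we may
assume that $H$ is elementary. Then $H$ is the product of a $p$-group and a group
$H'$ of order prime to $p$, and $f_d$ is inflated from $H'$. Its inner product with
an irreducible character $\chi$ of $H'$ is
\[
\frac1{|H'|}\sum_{h\in H',\ \operatorname{ord}h=d}\chi(h^{-1}).
\]
The sum is an algebraic integer. It is fixed by the Galois group, because raising
to a power prime to $|H'|$ permutes the elements of order $d$. So it is an integer,
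and the claim follows.

Since $f_d$ is compatible with restriction, multiplication by $f_d$ commutes with
induction. It therefore defines an endomorphism $e_d$ of the system $R_{(p)}$. The
$e_d$ are orthogonal idempotents. On each $R(H)_{(p)}$ only finitely many are
nonzero, and their sum is the identity. They preserve $\Z_{(p)}\rho$. Consequently
\[
H_j(X;\tilde R)_{(p)}=\bigoplus_d H_j(X;e_d\tilde R_{(p)}).
\]
To show that the $d$-th component of $y$ vanishes, it suffices to find one prime $q$
for which the composite $R_q\to\tilde R_{(p)}\to e_d\tilde R_{(p)}$ is zero.

If $d>1$, let $q$ be a prime factor of $d$. Then $f_d$ is supported on elements of
order divisible by $q$, so $f_d\chi=0$ for $\chi\in R_q(H)$.

If $d=1$, let $q=p$. For $\chi\in R_p(H)$, the function $f_1\chi$ is supported at
the identity, so it equals $c\rho_H$ for a scalar $c$. This scalar is the
multiplicity of the trivial character in $f_1\chi\in R(H)_{(p)}$. Thus
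$c\in\Z_{(p)}$, and $f_1\chi$ is zero in $\tilde R(H)_{(p)}$.
\end{proof}

\subsection{}\label{ss1.2}

We use the following properties of homotopy $K$-theory \cite{weibel}. There is a
natural map $K\to\KH$, which is an equivalence for regular Noetherian rings. The
functor $\KH$ is unchanged on dividing by a nilpotent ideal. If $I$ is a two-sided
ideal in both $\Lambda$ and $\Lambda'\supset\Lambda$, then
$\KH(\Lambda)\to\KH(\Lambda/I)$ and $\KH(\Lambda')\to\KH(\Lambda'/I)$ have the same
homotopy fiber. We write $\Z_q$ for the $q$-adic integers.

\begin{lemma}\label{le:adic}
If $H$ is finite, then $\KH_j(\Z_qH)=0$ for $j<0$, and
$K_0(\Z_qH)\to\KH_0(\Z_qH)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z_qH$, and let $\Lambda'$ be a maximal order in $\Q_qH$ containing it.
Choose $N$ so that $I=q^N\Lambda'$ is contained in $q\Lambda$. The ring $\Lambda'$
is hereditary and Noetherian, and $\Lambda'/I$ is finite. Hence
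$\KH(\Lambda')\to\KH(\Lambda'/I)$ is identified with
$K(\Lambda')\to K(\Lambda'/\rad\Lambda')$.

Both of these spectra have no homotopy in negative degrees. The map is bijective on
$K_0$, since idempotents lift. It is surjective on $K_1$, since invertible matrices
lift. So its fiber has no homotopy in degrees $\leq0$. The same is then true for
$\Lambda$, and for $j\leq0$ we obtain
\[
\KH_j(\Lambda)\cong\KH_j(\Lambda/I)\cong K_j(\Lambda/\rad\Lambda).
\]
The last group is zero for $j<0$. For $j=0$ it is $K_0(\Lambda)$, again by lifting
of idempotents.
\end{proof}

\subsection{}\label{ss1.3}

Let $\Ef$ and $\Ev$ be the classifying spaces of $\pi$ for the families of finite
and of virtually cyclic subgroups. For a ring $\Lambda$ there are equivariant
homology theories $H^\pi_*(-;\bK_\Lambda)$ and $H^\pi_*(-;\bKH_\Lambda)$, natural in
$\Lambda$, with a natural map from the first to the second \cite{dl,bl}. Their
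values on $\pi/H$ are $K_*(\Lambda H)$ and $\KH_*(\Lambda H)$. The two assembly
maps in Theorem \ref{th:main} are
\[
H_j^\pi(\Ev;\bK_\Z)\to K_j(\Z\pi),\qquad H_j^\pi(\Ef;\bKH_\Z)\to\KH_j(\Z\pi).
\]

Virtually cyclic groups act on trees with finite stabilizers. By
\cite[Theorems 0.5 and 2.4]{bl} it follows that, for every $\Lambda$,
\begin{equation}\label{eq:fin}
H_j^\pi(\Ef;\bKH_\Lambda)\xrightarrow{\ \cong\ }H_j^\pi(\Ev;\bKH_\Lambda).
\end{equation}
If $V$ is virtually cyclic then $FV$ is regular Noetherian. Therefore
\begin{equation}\label{eq:reg}
H_j^\pi(X;\bK_F)\xrightarrow{\ \cong\ }H_j^\pi(X;\bKH_F)
\qquad\text{for }X=\Ef,\ \Ev.
\end{equation}

Suppose that $\KH_i(\Lambda H)=0$ for all $i<0$ and all finite $H$. Then the
equivariant Atiyah--Hirzebruch spectral sequence of $\Ef$ lies in the first
quadrant. It has an edge homomorphism
\[
\eta:H_j^\pi(\Ef;\bKH_\Lambda)\to H_j(\Ef;\KH_0(\Lambda-)),
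\]
which is natural among such rings $\Lambda$. For $j=0$ it is bijective. For $j=1$
its kernel is the image of $\bigoplus_H\KH_1(\Lambda H)$. All this applies to
fields of characteristic zero and, by Lemma \ref{le:adic}, to $\Z_q$.

\begin{proposition}\label{pr:edge}
Let $z\in H_j^\pi(\Ef;\bKH_\Z)$, and let $z_F$ be its image in
$H_j^\pi(\Ef;\bKH_F)$. Then $\eta(z_F)\in H_j(\Ef;R)$ lies in the image of
$H_j(\Ef;\Z\rho)=H_j(\Ef/\pi;\Z)$.
\end{proposition}

\begin{proof}
Let $q$ be a prime and embed $F$ in an algebraic closure $\overline{\Q}_q$ of
$\Q_q$. This identifies $K_0(\overline{\Q}_qH)$ with $R(H)$, naturally in $H$. The
map $\Z\to\overline{\Q}_q$ factors through both $F$ and $\Z_q$. By naturality of
$\eta$ and Lemma \ref{le:adic}, $\eta(z_F)$ is the image of
\[
\eta(z_{\Z_q})\in H_j(\Ef;K_0(\Z_q-)).
\]
The character of a projective $\Z_qH$-module vanishes on elements of order divisible
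by $q$ \cite[16.2]{serre}. So the map $K_0(\Z_q-)\to R$ factors through $R_q$.

Since $q$ was arbitrary, Proposition \ref{pr:char} shows that $\eta(z_F)$ maps to
zero in $H_j(\Ef;\tilde R)$. The conclusion follows from the long exact sequence of
$0\to\Z\rho\to R\to\tilde R\to0$.
\end{proof}

By \eqref{eq:reg} we may regard $z_F$ as an element of $H_j^\pi(\Ef;\bK_F)$. Let
$\alpha(z)\in K_j(F\pi)$ be its image under assembly.

\begin{corollary}\label{co:low}
If $j=0$, then $\alpha(z)$ is a multiple of $[F\pi]$. If $j=1$, then $\alpha(z)$ is
the sum of the class of an element of $\pi$ and finitely many classes induced from
groups $K_1(FH)$ with $H$ finite.
\end{corollary}

\begin{proof}
For $j=0$, $\eta$ is bijective, and the generator of $H_0(\Ef/\pi;\Z)=\Z$ assembles
to $[F\pi]$.

Let $j=1$. The map $H_1(B\pi;\Z)\to H_1(\Ef/\pi;\Z)$ is onto, since an edge loop in
$\Ef/\pi$ lifts to a path from a vertex to one of its translates. The loop in $B\pi$
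given by $g\in\pi$, multiplied by $1\in K_0(F)$, defines an element
$\gamma_g\in H_1^\pi(\Ef;\bK_F)$. It assembles to the class of the unit $g$
\cite{lr}, and $\eta(\gamma_g)$ is the image of the loop. By Proposition
\ref{pr:edge} we can choose $g$ with $\eta(z_F)=\eta(\gamma_g)$. Then
$z_F-\gamma_g$ comes from $\bigoplus_HK_1(FH)$.
\end{proof}

\subsection{}\label{ss1.4}

\emph{Proof of Theorem \ref{th:main}.} Let $x\in K_j(\Z\pi)$ be the assembly of
$y\in H_j^\pi(\Ev;\bK_\Z)$. By \eqref{eq:fin}, the image of $y$ in
$H_j^\pi(\Ev;\bKH_\Z)$ comes from some $z\in H_j^\pi(\Ef;\bKH_\Z)$. Under the
isomorphisms \eqref{eq:fin} and \eqref{eq:reg} for $F$, the elements $y_F$ and $z_F$
correspond. So the image of $x$ in $K_j(F\pi)$ is $\alpha(z)$, and Corollary
\ref{co:low} gives the statements about $F\pi$. Those about $C^*(\pi)$ follow; for
$j=1$ we use that each $GL_r(\C H)$ is connected.

Now assume only that the image of $x$ in $\KH_j(\Z\pi)$ is the assembly of some $z$.
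Then $x$ and $\alpha(z)$ have the same image in $\KH_j(F\pi)$, and hence in
$\KH_j(A)$, where $A=C^*(\pi)$. Let $\mathcal K$ denote the compact operators. For
the stable $C^*$-algebra $A\otimes\mathcal K$, the natural maps from $K_*$ to $\KH_*$
and to $K_*^{top}$ are isomorphisms \cite{sw,cor}. So the comparison map
$K_j(A)\to K_j^{top}(A)$ factors as
\[
K_j(A)\to\KH_j(A)\to\KH_j(A\otimes\mathcal K)\cong K_j^{top}(A\otimes\mathcal K)
\cong K_j^{top}(A).
\]
Thus $x$ and $\alpha(z)$ agree in $K_j^{top}(A)$, and Corollary \ref{co:low} applies
as before.\qed

\begin{corollary}\label{co:two}
If either assembly map of Theorem \ref{th:main} is surjective for $j=0$, the image of
$\tilde K_0(\Z\pi)$ in $\tilde K_0(C^*_\R(\pi))$ is annihilated by $2$.
\end{corollary}

\begin{proof}
Complexification followed by restriction of scalars is multiplication by $2$, and both
operations preserve free modules.
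\end{proof}

\section{The real index}\label{s2}

This section supplies the two geometric facts needed for the examples. We write
$A=C^*(\pi)$, and $A_\R=C^*_\R(\pi)$ for the closure of $\R\pi$ in $A$.

\subsection{}\label{ss2.1}

The first lemma is a standard fact about Fredholm complexes, stated in a form that
applies to real algebras.

\begin{lemma}\label{le:index}
Let $(E,b)$ be a bounded cochain complex of countably generated Hilbert
$A_\R$-modules with adjointable differential. Let $P$ be a bounded complex of finitely
generated projective $A_\R$-modules, and $f:P\to E$ a chain map inducing isomorphisms
on cohomology. Then $b+b^*:E^{even}\to E^{odd}$ is Fredholm, with index
$\chi(P)\in K_0(A_\R)$.
\end{lemma}

\begin{proof}
Choose inner products on $P$. Every module map out of a finitely generated projective
Hilbert module is adjointable and compact. So the mapping cone $C$ of $f$ is an exact
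complex of Hilbert modules with adjointable differential $c$.

The range of $c$ equals its kernel, so it is closed. Apply the closed range theorem
\cite[Theorem 3.2]{lance} to the complexification. It gives
$C=\operatorname{im}c\oplus\operatorname{im}c^*$, where $c$ maps the second summand
bijectively to the first and $c^*$ maps the first bijectively to the second. Hence
$c+c^*$ is invertible. Its even part
\[
E^{even}\oplus P^{odd}\to E^{odd}\oplus P^{even}
\]
differs from $(b+b^*)\oplus0$ by a compact operator. Therefore $b+b^*$ is Fredholm and
$\Ind(b+b^*)+[P^{odd}]-[P^{even}]=0$.
\end{proof}

Let $M^n$ be admissible, with fundamental group $\pi$. We recall what we use from
\cite{mil}. The weighted $L^2$ forms with coefficients in $\psi$ make up a complex
$E_k$ of Hilbert $A$-modules, with bounded differential $b=d(1+D_k^2)^{-1/2}$. The
index of $D_k^{even}$ means the index of the even part of
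$b+b^*=D_k(1+D_k^2)^{-1/2}$. Suppose that $C_*(M;\psi)=C_*(\tilde M)\otimes_{\Z\pi}A$
is finitely dominated over $A$, and that $k$ is large. Then there are chain
equivalences, up to the signs of the differentials,
\begin{equation}\label{eq:chain}
E_k\ \simeq\ \bar\Omega_{d,k}\ \simeq\ C_k^*(M;\psi)\ \simeq\ C^k_{n-*}(M;\psi)\
\simeq\ C_{n-*}(M;\psi).
\end{equation}
The three middle terms are the domain of $d$ on weighted forms, the weighted simplicial
cochains, and the weighted simplicial chains. The four equivalences are given by the
following maps.
\begin{enumerate}
\item The first is the operator $(1+d^*d)^{1/2}$ \cite[5.3]{mil}.
\item The second is composed of inclusions into a \v Cech--de Rham complex, refinement
maps, and the identification of simplicial with \v Cech cochains
\cite[Theorem 2.17]{mil}.
\item The third is Poincar\'e duality \cite[2.5]{mil}.
\item The fourth is the inclusion of the finite chains \cite[Section 3]{mil}.
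\end{enumerate}
In particular $\Ind D_k^{even}=(-1)^n\chi(C_*(M;\psi))$ in $K_0(A)$
\cite[Theorem 0.2]{mil}.

Complex conjugation acts on all these complexes, and it commutes with $b$, $b^*$ and
each of the maps just listed. Its fixed points in $E_k$ form a complex $E_{k,\R}$ of
Hilbert $A_\R$-modules. The \emph{real index} of $D_k^{even}$ is the index of
$b+b^*:E_{k,\R}^{even}\to E_{k,\R}^{odd}$.

\begin{proposition}\label{pr:real}
If $M$ is admissible and finitely dominated, the real index of $D_k^{even}$ is defined
for all large $k$. Its class in $\tilde K_0(A_\R)$ is $(-1)^n$ times the image of
$o_M$.
\end{proposition}

\begin{proof}
A real chain map whose complexification is a cohomology isomorphism is itself a
cohomology isomorphism. So \eqref{eq:chain} connects $E_{k,\R}$ to
$C_{n-*}(\tilde M)\otimes_{\Z\pi}A_\R$ by a zigzag of such maps. The latter complex is
chain equivalent to a bounded complex $P$ of finitely generated projective modules,
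whose reduced Euler characteristic is $(-1)^n$ times the image of $o_M$. Maps out of
$P$ lift, up to homotopy, through cohomology isomorphisms. We obtain a cohomology
isomorphism $P\to E_{k,\R}$, and Lemma \ref{le:index} applies.
\end{proof}

\subsection{}\label{ss2.2}

The manifolds we need are thickened mapping telescopes. The construction is a
familiar one in the theory of ends \cite{hr}; a handlebody version appears in
\cite[4.2]{mil}. For a square matrix $a$ of size $r$ over a ring $\Lambda$, write
$T_\Lambda(a)$ for the direct limit of
$\Lambda^r\xrightarrow{a}\Lambda^r\xrightarrow{a}\cdots$.

\begin{lemma}\label{le:tel}
Let $\pi$ be finitely presented, $a\in M_r(\Z\pi)$ and $n\geq6$. There is an admissible
manifold $M_a^n$, with one end and fundamental group $\pi$, having the following
property. Let $\Z\pi\to\Lambda$ be a ring homomorphism for which $T_\Lambda(a)$ is
finitely generated and projective. Then $C_*(\tilde M_a)\otimes_{\Z\pi}\Lambda$ is
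finitely dominated, and its reduced Euler characteristic is $[T_\Lambda(a)]$.
\end{lemma}

\begin{proof}
Let $X_0$ be a finite $2$-complex with fundamental group $\pi$, and let $X$ be its
wedge with $r$ two-spheres. The spheres generate a free summand of rank $r$ in
$\pi_2(X)$. Let $f:X\to X$ be the identity on $X_0$, and be given by $a$ on the
spheres.

Let $W$ be a smooth regular neighborhood of $X$ in $\R^n$. It is parallelizable and has
nonempty boundary. By the immersion theorem for open manifolds \cite{phillips}, $f$ is
represented by an orientation-preserving immersion $W\to\operatorname{int}W$. By
general position we may assume that the immersion is injective on $X$, and so is an
embedding near $X$. Shrinking $W$ toward $X$ gives an embedding
$g:W\to\operatorname{int}W$ representing $f$.

Put $Y=W\setminus g(\operatorname{int}W)$. Since $X$ has codimension at least $4$, the
inclusions of $Y$ and of its two boundary components into $W$ induce isomorphisms of
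fundamental groups. Let
\[
M_a=\varinjlim\,(W\xrightarrow{g}W\xrightarrow{g}\cdots)=W\cup Y\cup Y\cup\cdots.
\]
Gluing the two boundary components of $Y$ by $g$ gives a closed manifold $N$. The end
of $M_a$ is an end of the evident infinite cyclic covering $\bar N$. Since $f$ induces
the identity on $\pi$, we have $\pi_1(N)=\pi_1(\bar N)\times\Z$. Any metric on $M_a$
which is lifted from $N$ near infinity makes $M_a$ admissible.

The manifold $M_a$ is homotopy equivalent to the mapping telescope of $f$. Therefore
$C_*(\tilde M_a)\otimes\Lambda$ is chain equivalent to the sum of the finite free
complex $C_*(\tilde X_0)\otimes\Lambda$ and the complex
\[
1-za:\Lambda[z]^r\to\Lambda[z]^r
\]
in degrees $3$ and $2$. Here $1-za$ is injective, with cokernel $T_\Lambda(a)$. When
the cokernel is projective, this two-term complex is chain equivalent to it.
\end{proof}

If $a$ is idempotent, then $T_{\Z\pi}(a)$ is its image. In that case $M_a$ is finitely
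dominated, by Wall's criterion \cite{wall}, and its finiteness obstruction is
$[\operatorname{im}a]$.

\section{Examples}\label{s3}

\subsection{}\label{ss3.1}

We construct projective modules by patching. Let $\ell>1$ be an odd squarefree integer,
$\zeta=e^{2\pi i/\ell}$, and $S=\Z[\zeta]$. Identify $U=(\Z/\ell)^\times$ with the
Galois group of $\Q(\zeta)$. For a prime $q\mid\ell$, the stabilizer in $U$ of any prime
of $S$ above $q$ is
\[
U_q=\{u\in U:\ u\text{ is congruent to a power of }q\text{ modulo }\ell/q\}.
\]
Call a subgroup $J\subset U$ \emph{split} if $J\cap U_q=1$ for every prime $q\mid\ell$.
Equivalently, $J$ permutes freely the primes of $S$ that divide $\ell$.

Fix a split subgroup $J$. Let $C$ be cyclic of order $\ell$. Let $Q=J_1*J_2$ be the
free product of two copies of $J$, acting on $C$ and $S$ through the folding map
$Q\to J$. Put
\[
H=C\rtimes J,\qquad\pi=C\rtimes Q=H*_CH.
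\]
This group is finitely generated and virtually free.

Write $x^\ell-1=\Phi\Psi$, where $\Phi$ is the $\ell$-th cyclotomic polynomial. The
ideals $(\Phi)$ and $(\Psi)$ of $\Z C=\Z[x]/(x^\ell-1)$ are $U$-invariant and have zero
intersection. So $\Z C$ is the fiber product of $S$ and $S'=\Z[x]/(\Psi)$ over
$\bar S=S/\Psi(\zeta)S$. Since $\Phi'(\zeta)\Psi(\zeta)=\ell\zeta^{-1}$, the ring
$\bar S$ is finite and is annihilated by $\ell$. Taking skew group rings with $Q$ gives
a cartesian square of surjections
\[
\begin{array}{ccc}
\Z\pi&\longrightarrow&\Gamma=S\rtimes Q\\
\downarrow&&\downarrow\\
\Gamma'=S'\rtimes Q&\longrightarrow&\bar\Gamma=\bar S\rtimes Q.
\end{array}
\]

For $s\in S$ put $\Tr s=\sum_{u\in J}u(s)$, and let $\nu_i=\sum_{u\in J_i}u\in\Gamma$.
Then
\begin{equation}\label{eq:trace}
\nu_i\,s\,\nu_i=(\Tr s)\,\nu_i.
\end{equation}
Since $\ell$ is squarefree, the sum of the primitive $\ell$-th roots of unity is
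$\pm1$. Summing $\zeta^t$ over representatives $t$ of the cosets of $J$ in $U$, and
adjusting the sign, we obtain $c\in S$ with $\Tr c=1$. By \eqref{eq:trace},
$\epsilon_i=\nu_ic$ is idempotent and $\epsilon_i\Gamma=\nu_i\Gamma$.

\begin{lemma}\label{le:patch}
There is a finitely generated projective $\Z\pi$-module $P$ with
\[
P\otimes_{\Z\pi}\Gamma\cong\epsilon_1\Gamma\oplus(1-\epsilon_2)\Gamma,\qquad
P\otimes_{\Z\pi}\Gamma'\cong\Gamma'.
\]
\end{lemma}

\begin{proof}
The ring $\bar S$ is a product of local rings, indexed by certain primes of $S$ that
divide $\ell$. Since $J$ is split, it permutes the factors freely. Let $e$ be the sum of
the identity elements of one factor from each orbit. The idempotents $u(e)$, $u\in J$,
are orthogonal and have sum $1$. In $\bar\Gamma$ we therefore have
\[
e\nu_ie=e,\qquad\nu_ie\nu_i=\nu_i.
\]
So left multiplication by $e$ and by $\nu_i$ give inverse isomorphisms between
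$\nu_i\bar\Gamma$ and $e\bar\Gamma$. Thus
$\epsilon_1\bar\Gamma\cong e\bar\Gamma\cong\epsilon_2\bar\Gamma$.

It follows that $\epsilon_1\Gamma\oplus(1-\epsilon_2)\Gamma$ becomes free of rank one
over $\bar\Gamma$. Milnor's patching theorem \cite[\S2]{milnor} glues it to the free
module $\Gamma'$ and produces $P$.
\end{proof}

\subsection{}\label{ss3.2}

\emph{Proof of Theorem \ref{th:real}.} Take $\ell=39$ and $J=\{\pm1\}$. The powers of
$3$ modulo $13$ are $1,3,9$, and $13\equiv1$ modulo $3$. So $-1$ lies in neither $U_3$
nor $U_{13}$, and $J$ is split. The resulting group $\pi$ is the one in the theorem. Let
$P$ be as in Lemma \ref{le:patch}, and let $s_i$ generate $J_i$.

For $w\in\C$ with $|w|=1$, define an action $\sigma_w$ of $\Gamma$ on the real plane
$\C$. The ring $S\subset\C$ acts by multiplication, and
\[
\sigma_w(s_1)v=\bar v,\qquad\sigma_w(s_2)v=w\bar v.
\]
This is a continuous family of orthogonal representations of $\pi$. It defines a
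homomorphism $A_\R\to C(S^1,M_2(\R))$, and so a map $K_0(A_\R)\to KO^0(S^1)$. Free
modules go to trivial bundles. The first Stiefel--Whitney class therefore gives a
homomorphism
\[
w_1:\tilde K_0(A_\R)\to\Z/2.
\]

The module $\epsilon_i\Gamma=\nu_i\Gamma$ gives the line bundle whose fiber is the image
of $\nu_i=1+s_i$, that is, the fixed line of $s_i$. For $i=1$ this is the constant line
$\R$. For $i=2$ it is $\R\sqrt w$, and the bundle is the M\"obius band. The module
$(1-\epsilon_2)\Gamma$ gives a complement to the M\"obius band in a trivial plane bundle.
Hence $w_1(P)\neq0$.

Choose an idempotent matrix $a$ with image $P$, and let $M=M_a$. Then $M$ is finitely
dominated and $o_M=[P]$. By Proposition \ref{pr:real}, the reduced real index is
$\pm[P]\neq0$. The group $\pi$ is virtually cyclic, so it satisfies the Farrell--Jones
conjecture trivially. By Theorem \ref{th:main} the reduced complex index is zero, and by
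Corollary \ref{co:two} the reduced real index has order $2$.\qed

\begin{remark}
The invariant has a description in terms of ordinary Hilbert spaces. Twisting
$D_k^{even}$ by the flat plane bundles $\sigma_w$ gives a loop of real Fredholm
operators. Its determinant line bundle is not orientable, and this is what prevents $M$
from having the homotopy type of a finite complex.
\end{remark}

\subsection{}\label{ss3.3}

\emph{Proof of Theorem \ref{th:fields}.} We first treat $G=\Z/m$, $m\geq2$. Let $\ell$
be a product of five distinct odd primes which are congruent to $1$ modulo $m$ and
unramified in $L$. They exist by Dirichlet's theorem. The elements of $U$ of order
dividing $m$ form a group $(\Z/m)^5$.

Let $p$ be a prime factor of $m$. Each $U_q$ is an extension of a cyclic group by a
cyclic group, so it has at most $p^2$ elements of order dividing $p$. The group $U$ has
$p^5>5p^2$ such elements. We can therefore choose $v_p\in U$ of order $p$ lying in none
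of the $U_q$. In $(\Z/m)^5$ there is a cyclic subgroup $J$ of order $m$ containing all
the $v_p$. Every nontrivial subgroup of $J$ contains some $v_p$, so $J$ is split.

Let $\pi$ and $P$ be as in \ref{ss3.1}. Since $\bar\Gamma$ is torsion,
$L\pi=(L\otimes\Gamma)\times(L\otimes\Gamma')$. Lemma \ref{le:patch} gives
\[
[L\otimes P]-[L\pi]=[V_1]-[V_2],\qquad V_i=L\otimes\nu_i\Gamma.
\]

The fields $L$ and $\Q(\zeta)$ are linearly disjoint, because no prime ramifies in both.
So $L\otimes S$ is the field $L(\zeta)$, and $J$ acts faithfully on it. The algebra
$L(\zeta)\rtimes J$ is thus a simple factor of $LH$, isomorphic to the $m\times m$
matrices over $L(\zeta)^J$. Let $V$ be its simple module. The module $V_i$ is induced
from $V$ on the $i$-th copy of $H$. The simple $LC$-module $L(\zeta)$ induces to $V^m$,
and the other simple $LC$-modules induce to modules not containing $V$.

Since $LC$ is semisimple, Waldhausen's Mayer--Vietoris theorem \cite{wald} gives an exact
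sequence
\[
K_0(LC)\to K_0(LH)\oplus K_0(LH)\to K_0(L\pi)\to0.
\]
Consider the multiplicity of $V$ in the first summand, taken modulo $m$. It vanishes on
modules induced from $C$, and these include the free module. It therefore defines a
homomorphism $\tilde K_0(L\pi)\to\Z/m$, which takes $[V_1]-[V_2]$ to $1$. On the other
hand $m[V_1]=m[V_2]$, since both classes are induced from the $LC$-module $L(\zeta)$. So
$[L\otimes P]$ has order exactly $m$ in $\tilde K_0(L\pi)$.

For $G=\bigoplus_i\Z/m_i$, take the free product $\pi$ of groups $\pi_i$ constructed as
above. Let $x_i\in\tilde K_0(L\pi)$ be induced from the class just found for $\pi_i$.
Then $m_ix_i=0$. The retraction $\pi\to\pi_i$ sends $x_i$ to a class of order $m_i$, and
sends the other $x_j$ to zero. Hence the $x_i$ generate a copy of $G$.\qed

\subsection{}\label{ss3.4}

\emph{Proof of Theorem \ref{th:kazhdan}.} Choose a finite generating set of $\pi$ and put
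\[
\Delta=\sum_s(1-s^{-1})(1-s)\in\Z\pi,
\]
the sum being over the generators. By property (T), zero is an isolated point of the
spectrum of $\Delta$ in $A$. The corresponding spectral projection $p$ is the Kazhdan
projection \cite{val}. In each unitary representation it projects onto the invariant
vectors.

Multiplication by $\Delta$ is zero on $pA$ and invertible on $(1-p)A$. Therefore
$T_A(\Delta)\cong(1-p)A$. By Lemma \ref{le:tel}, the chains of $M_\Delta$ are finitely
dominated over $A$, with reduced Euler characteristic $-[p]$. Miller's theorem shows that
$D_k^{even}$ is Fredholm for large $k$, with reduced index $(-1)^{n+1}[p]$.

The trivial representation and the canonical trace both define homomorphisms
$K_0(A)\to\R$ taking $[A]$ to $1$. Their difference is thus defined on $\tilde K_0(A)$.
Since $\pi$ is infinite, $p$ acts as zero on $\ell^2(\pi)$, so the difference takes the
value $1$ on $[p]$. Hence $[p]$ has infinite order.\qed

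\section{Discussion}\label{s4}

Earlier vanishing theorems for Wall's obstruction after a change of coefficients do not
see torsion. Schafer proved vanishing over the group von Neumann algebra \cite{schafer}.
The Bass trace conjecture, recently proved for all groups \cite{oai}, says that the
Hattori--Stallings trace of a projective $\Z\pi$-module is that of a free module. The
theorem of L\"uck and Reich \cite{lr} says that the image in $\tilde K_0(\Q\pi)$ is
torsion, assuming the Farrell--Jones conjecture.

Torsion does occur in the $K_0$ of group algebras in characteristic zero
\cite{km,leary}, and it does not disappear on passing to $\C$. For instance, amalgamate
two copies of the quaternion group of order $8$ along their centers. The calculation in
\ref{ss3.3} shows that the two simple modules of dimension $2$ induce to classes whose
difference has order $2$ in $\tilde K_0(\C\pi)$. The content of Theorem \ref{th:main} is
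that torsion of this kind never comes from an assembled class over $\Z\pi$.

The closest earlier work is Lehner's \cite{leh}. Assuming the Farrell--Jones conjecture,
he describes the image in $\tilde K_0(\Q\pi)$ by an exact sequence involving $K_{-1}$ and
$p$-adic characters of finite subgroups. The comparison with $p$-adic coefficients in
Section \ref{s1} is in the same spirit, and the idempotents $f_d$ are classical. His
counterexample is $QD_{32}*_{Q_{16}}QD_{32}$. Our groups have the same shape, a finite
group doubled along a normal subgroup. Their torsion comes from cyclotomic extensions in
which the primes dividing $\ell$ split completely, and such extensions exist in every
degree. In Theorem \ref{th:real} the extension is $\Q(\zeta)$ over its real subfield. It
becomes $\C/\R$ at the infinite places, which explains why the class survives over $\R$.

Real indexes are known to carry torsion information that complex ones miss, notably in the
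study of positive scalar curvature; see \cite{ros}. Theorem \ref{th:real} is an instance
of this for the finiteness obstruction. For scalar coefficients, the index of the weighted
de Rham complex on a manifold with a periodic end was computed at all nonexceptional
weights by Mrowka, Ruberman and Saveliev \cite{mrs}. Kazhdan projections and their higher
analogues have been studied as $K$-theory classes in connection with the Baum--Connes
conjecture; see \cite{lnp}.

Two questions are not settled here. The first is whether \eqref{eq:map} vanishes without
a hypothesis on assembly. The second concerns Theorem \ref{th:kazhdan}. The index there
maps to zero over the reduced $C^*$-algebra, and we do not know whether there are
torsion-free examples in which the index survives in the reduced $K$-theory of that
algebra.

\end{document}
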